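\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\FS}{\mathfrak S}
\newcommand{\ot}{\otimes}
\newcommand{\La}[1]{\Lambda^{#1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\lc}{\operatorname{lc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the linear syzygies of Segre varieties and their secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the length of the linear strand in the minimal free resolution of every complex Segre variety, showing that the nonvanishing range found by Oeding, Raicu and Sam is exact. From an explicit point on, we identify the strand with a direct sum of strands of determinantal varieties, one for each factor. The same decomposition holds for all secant varieties of the Segre variety.
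\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_n$ be complex vector spaces of dimensions $v_1\geq\cdots\geq v_n\geq 2$, let $W=V_1\ot\cdots\ot V_n$, and let
$$X=\Seg(\BP V_1^*\times\cdots\times\BP V_n^*)\subset \BP W^*$$
be the variety of rank one tensors. For a variety $Z\subset\BP W^*$ with homogeneous coordinate ring $\BC[Z]$, set
$$K_{p,q}(Z)=\Tor_p^{\Sym(W)}(\BC[Z],\BC)_{p+q}.$$
If the ideal of $Z$ begins in degree $r+1$, the spaces $K_{p,r}(Z)$ with $p\geq1$ form the {\it linear strand} of its resolution. The largest $p$ with $K_{p,r}(Z)\neq0$ is the {\it length} of the strand.

This length has been studied since Green \cite{Green} related it to the varieties of low degree containing $Z$. It is hard to compute even for homogeneous varieties. For Veronese varieties its value is predicted by a conjecture of Ein and Lazarsfeld \cite{EL}, and Kemeny \cite{Kemeny} proved a bound that agrees with the prediction in its two leading orders. Here we solve the corresponding problem for Segre varieties.

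When $n=2$, the whole resolution of $X$ was found by Lascoux \cite{Lascoux}. For $n\geq3$, Rubei \cite{Rubei} located the first nonlinear syzygy, and Snowden \cite{Snowden} showed that for fixed $p$ the $p$-th syzygies of all Segre varieties are obtained from finitely many. The ranges in which the $K_{p,q}(X)$ are nonzero were investigated by Oeding, Raicu and Sam \cite{ORS}. They proved that
\begin{equation}\label{orsrange}
K_{p,1}(X)\neq0\quad\text{for}\quad 1\leq p\leq v_1\cdots v_{n-1}+v_n-3 .
\end{equation}
They showed that this range is exact for products of lines and observed that it is exact for $\BP^2\times\BP^2\times\BP^1$, leaving the general case open. For $(\BP^a)^n$, their vanishing theorem combined with duality bounds the length by $2a(a+1)^{n-2}-1$. When $n\ge 3$ and $a$ is large, this is almost twice the value in \eqref{orsrange}.

The syzygies in \eqref{orsrange} can be obtained by treating a tensor as a matrix.

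\begin{definition}
Let $W_{\hat\imath}=\bigotimes_{j\neq i}V_j$. The {\it $i$-th flattening} is the identification $W=V_i\ot W_{\hat\imath}$. We write $F^i_{p,r}$ for the $p$-th term in the linear strand of its minors of size $r+1$. By \cite{Lascoux},
\begin{equation}\label{Fdef}
F^i_{p,r}=\bigoplus_{\substack{\alpha+\beta=p+1\\ \alpha,\beta\geq1}}
S_{(\alpha,1^{\beta+r-1})}V_i\ot S_{(\beta,1^{\alpha+r-1})}W_{\hat\imath}.
\end{equation}
\end{definition}

These minors vanish on the variety $\sigma_r(X)$ of tensors of border rank at most $r$, whose ideal is zero in degrees up to $r$. Hence $F^i_{p,r}$ is a subspace of $K_{p,r}(\sigma_r(X))$.

\subsection*{Notation}
We put $G=GL(V_1)\times\cdots\times GL(V_n)$ and $w=\dim W$. For $n\geq3$ we also put
$$u=v_1\cdots v_{n-2},\qquad \gamma=\min(v_n,9).$$
The Schur functor of a partition $\lambda$ is $S_\lambda$, and $\lambda'$ is the conjugate partition. A {\it hook} is a partition with $\lambda_2\leq1$. The module $S_{\lambda^1}V_1\ot\cdots\ot S_{\lambda^n}V_n$ is said to have {\it type} $(\lambda^1,\dots,\lambda^n)$.

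\smallskip

We prove the following.

\begin{theorem}\label{length}
For every $n\geq2$ and all $v_1\geq\cdots\geq v_n\geq2$,
$$K_{p,1}(X)\neq0\quad\text{if and only if}\quad 1\leq p\leq v_1\cdots v_{n-1}+v_n-3 .$$
\end{theorem}

\begin{theorem}\label{structure}
Let $n\geq3$ and $p\geq\gamma u$. Then
$$K_{p,1}(X)=F^1_{p,1}\oplus\cdots\oplus F^n_{p,1}.$$
\end{theorem}

The strand has length about $v_{n-1}u$. Thus \eqref{Fdef} gives its terms as $G$-modules outside an initial segment whose proportion is at most $9/v_{n-1}$, however many factors there are. For $n\geq4$ the bound $\gamma u$ is optimal up to a factor of $9$, see Remark \ref{optimal}.

\begin{theorem}\label{secant}
Let $n\geq3$, $r\geq1$ and $p\geq\gamma u$. Then
$$K_{p,r}(\sigma_r(X))=F^1_{p,r}\oplus\cdots\oplus F^n_{p,r}.$$
If $r<v_n$, and either $v_{n-1}>\gamma$ or $2r\leq v_n$, then the linear strand of $\sigma_r(X)$ has length exactly $v_1\cdots v_{n-1}+v_n-2r-1$.
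\end{theorem}

For $r<v_n$, the last hypothesis fails only if $v_{n-1}=v_n\leq9$ and $2r>v_n$. Note that the theorem needs no knowledge of generators for the ideal of $\sigma_r(X)$.

\begin{corollary}\label{cor}
Let $n\geq3$.
\begin{enumerate}
\item Suppose $v_{n-1}\geq3$. Let $k$ be the number of factors of dimension $v_n$, and let $\ell=v_1\cdots v_{n-1}+v_n-3$. The last linear Betti number of $X$ is
$$\dim K_{\ell,1}(X)=k\binom{\ell}{v_n-1}\binom{\ell}{v_n-2}.$$
\item For $X=(\BP^a)^n$, the next to last row $q=(n-1)a-1$ of the Betti table begins exactly at $p=a(a+1)^{n-1}-(n+1)a+1$.
\end{enumerate}
\end{corollary}

The value in (2) exceeds the lower bound of \cite{ORS} for this row by $(a-1)((a+1)^{n-2}-1)$. So that bound is not sharp for any $a\geq2$ and $n\geq3$.

\subsection*{Overview}
After collecting standard material in \S\ref{review}, we show in \S\ref{flatsect} that for large $p$ the strands of different flattenings have no irreducible constituent in common.

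In \S\ref{redsect} we reduce Theorems \ref{length} and \ref{structure} to the case $n=3$. The leading coefficient of a highest weight syzygy is a syzygy on one fewer factor. By induction it splits among the flattenings, and each piece lifts to a syzygy of a Segre variety with three factors. In \S\ref{secsect} we deduce Theorem \ref{secant} by differentiating syzygies.

The case $n=3$ occupies the remaining sections. In \S\ref{ressect} we restrict syzygies to a subspace of one factor. This gives an induction on the dimensions, which starts with the case of a factor $\BP^1$ in \S\ref{p1sect} and is completed in \S\ref{threesect}. There we also prove the eigenvalue estimate responsible for the constant $9$. No step relies on machine computation.

\section{Background on syzygies and representations}\label{review}

\subsection{Syzygies}
Let $\partial$ be the Koszul differential on $\Sym(W)\ot\La{\bullet}W$. For a subspace $Q\subset S^{r+1}W$, put
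$$Z_p(Q)=\ker\big(\partial:Q\ot\La{p-1}W\to S^{r+2}W\ot\La{p-2}W\big).$$
If the ideal $I$ of $Z$ is zero in degrees up to $r$, then
$$K_{p,r}(Z)=\Tor_{p-1}(I,\BC)_{p+r}=Z_p(I_{r+1})\qquad(p\geq1).$$
For quadrics it is convenient to index by total degree. We write $L_m(Q)=Z_{m-1}(Q)$ for $m\geq2$, and $L_m(Q)=0$ for $m<2$. When $Q=I_2(X)$ we write $L_m(V_1,\dots,V_n)$ or simply $L_m$. We also put $F^i_m=F^i_{m-1,1}$. Thus
$$F^i_m\subset L_m=K_{m-1,1}(X).$$

We need two facts about Lascoux's resolution.

\begin{theorem}[\cite{Lascoux}, see {\cite[\S6.1]{Weyman}}]\label{lascoux}
Let $A$ and $B$ be vector spaces.
\begin{enumerate}
\item The module $Z_p(\La{r+1}A\ot\La{r+1}B)$ is given by \eqref{Fdef}, with $A,B$ in place of $V_i,W_{\hat\imath}$.
\item If $S_\lambda A$ occurs in $K_{p,2}(\Seg(\BP A^*\times\BP B^*))$, then $\lambda_3=2$.
\end{enumerate}
\end{theorem}

In particular
\begin{equation}\label{twofactor}
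L_m(A,B)=\bigoplus_{\substack{\alpha+\beta=m\\ \alpha,\beta\geq1}}
S_{(\alpha,1^\beta)}A\ot S_{(\beta,1^\alpha)}B .
\end{equation}
If $\dim A,\dim B\geq2$, this is nonzero exactly for $2\leq m\leq\dim A+\dim B-2$. That is Theorem \ref{length} for $n=2$.

\begin{theorem}[\cite{LM}, see also \cite{SS}]\label{prolong}
The ideal of $\sigma_r(X)$ is zero in degrees up to $r$. In degree $r+1$ it consists of the forms all of whose partial derivatives of order $r-1$ lie in $I_2(X)$.
\end{theorem}

For $n=2$ and $r\ge2$ it follows that a form lies in $\La{r+1}V_1\ot\La{r+1}V_2$ as soon as its first derivatives lie in $\La{r}V_1\ot\La{r}V_2$.

\subsection{Representations}
We use Cauchy's formula
$$\La k(A\ot B)=\bigoplus_{|\pi|=k}S_\pi A\ot S_{\pi'}B$$
and the following part of the Littlewood--Richardson rule \cite[\S2.3]{Weyman}. If $S_\lambda A\subset S_\eta A\ot S_\pi A$, then $\eta\subset\lambda$, and no column of $\lambda/\eta$ has more boxes than $\pi$ has parts.

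Let $C$ have basis $e_1,\dots,e_c$. Let $f_k\in\mathfrak{gl}(C)$ send $e_k$ to $e_{k+1}$ and kill the other basis vectors. For a finite dimensional $GL(C)$-module $N$, let
$$\lc:S^dC\ot N\to N$$
take the coefficient of $e_1^d$. The next lemma is a form of the tensor product formula of \cite{PRV}. We count $0$ among the highest weight vectors.

\begin{lemma}\label{prv}
The map $\lc$ is a bijection from the highest weight vectors of weight $\lambda$ in $S^dC\ot N$ onto the vectors $\xi\in N$ of weight $(\lambda_1-d,\lambda_2,\dots,\lambda_c)$ such that
\begin{equation}\label{serre}
f_k^{\lambda_k-\lambda_{k+1}+1}\xi=0\qquad(1\leq k<c).
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $e_1^d$ maps $S^dC$ onto a character $\chi$ of the lower triangular Borel subgroup $B^-$, and $S^dC$ is induced from $\chi$. By Frobenius reciprocity, composition with $\lc$ identifies the $GL(C)$-maps $S_\lambda C\to S^dC\ot N$ with the $B^-$-maps $S_\lambda C\to\chi\ot N$. As a module over the Lie algebra generated by the $f_k$, the space $S_\lambda C$ is generated by its highest weight vector, with defining relations \eqref{serre}, see \cite[\S21.4]{Humphreys}.
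\end{proof}

Finally, let $\FS_{h+1}$ permute $0,1,\dots,h$, and let $\FS_h$ be the stabilizer of $0$. The {\it content} of the box in row $i$ and column $j$ is $j-i$.

\begin{theorem}[\cite{Jucys,Murphy}]\label{jm}
The element $\sum_{j=1}^h(0\,j)$ commutes with $\FS_h$. In the irreducible $\FS_{h+1}$-module of shape $\pi$, it acts on the $\FS_h$-summand of shape $\rho$ as multiplication by the content of the box $\pi/\rho$.
\end{theorem}

\section{The strands of the flattenings}\label{flatsect}

In this section $n\geq3$, and we put $s=u+v_{n-1}+v_n$. Since $u\geq v_{n-1}\geq v_n$, we have
\begin{equation}\label{gs}
\gamma u\geq s-2 .
\end{equation}
Indeed, $s\leq3u$ always, and $s-2\leq2u$ when $v_n=2$. We will often use the inequality
\begin{equation}\label{spread}
x+y\leq t+xy/t\qquad\text{for } 0<t\leq\min(x,y),
\end{equation}
which restates $(x-t)(y-t)\geq0$.

\begin{lemma}\label{disjoint}
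Let $i\neq j$.
\begin{enumerate}
\item If $m\geq s-2$, the $G$-modules $F^i_m$ and $F^j_m$ have no irreducible constituent in common.
\item If $p\geq s-2$ and $r\geq1$, the same is true of $W\ot F^i_{p,r}$ and $W\ot F^j_{p,r}$, and hence of $F^i_{p,r}$ and $F^j_{p,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=w/(v_iv_j)$. The numbers $v_i,v_j,z$ have product $w$. All three are at least $v_n$, and two of them are at least $v_{n-1}$. Applying \eqref{spread} first with $t=v_{n-1}$ and then with $t=v_n$ gives
$$v_i+v_j+z\leq s.$$

A nonzero summand of \eqref{Fdef} has $\beta\leq v_i-r$. Hence every type in $F^i_{p,r}$ satisfies
$$\lambda^i_1\geq p+r+1-v_i .$$
For $F^j_{p,r}$, write $W_{\hat\jmath}=V_i\ot\BC^z$ and use the inclusion
$$S_{(\beta,1^k)}W_{\hat\jmath}\subset S^{\beta-1}W_{\hat\jmath}\ot\La{k+1}W_{\hat\jmath}.$$
A given basis vector of $V_i$ has weight at most $\beta-1$ in the first factor and at most $z$ in the second. Since now $\beta\leq v_j-r$, every type in $F^j_{p,r}$ satisfies
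$$\lambda^i_1\leq z+v_j-r-1 .$$
A common type therefore forces $p\leq s-2r-2$. With $r=1$ and $m=p+1$ this proves (1).

Tensoring with $W$ adds one box to $\lambda^i$. So a common type in (2) forces $p\leq s-2r-1\leq s-3$.
\end{proof}

By \eqref{gs}, the sums in Theorems \ref{structure} and \ref{secant} are direct. It remains to show that they contain every syzygy.

\begin{remark}\label{optimal}
Let $n\geq4$, $A=V_1\ot\cdots\ot V_{n-2}$, $B=V_{n-1}\ot V_n$ and $m=u+v_{n-1}v_n-2$. By \eqref{twofactor}, the submodule $L_m(A,B)\subset L_m$ is $\det A\ot\det B$ tensored with a nonzero polynomial representation. So in each of its types all the $\lambda^i$ have $\lambda^i_2\geq2$, and none is a hook. Hence the conclusion of Theorem \ref{structure} fails for $p=u+v_{n-1}v_n-3$, which exceeds $u$.
\end{remark}

\section{Reduction to three factors}\label{redsect}

We first compare the syzygies before and after adjoining a factor $C$. Oeding, Raicu and Sam \cite[\S\S2--3]{ORS} make such a comparison by pushing forward a relative resolution from $\BP C^*$, which bounds the syzygies from above. We also need to know which elements of the bounding space survive, so we work with highest weight vectors.

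Let $W=C\ot U$, and for a subspace $Q\subset S^2U$ put
$$\widetilde Q=(\La2C\ot\La2U)\oplus(S^2C\ot Q)\subset S^2W .$$
If $U$ is a tensor product and $Q$ is the space of quadrics of its Segre variety, then $\widetilde Q$ is the space of quadrics of the Segre variety with $C$ adjoined. Let
$$\bar R=\bigoplus_dS^dC\ot S^dU$$
be the coordinate ring of $\Seg(\BP C^*\times\BP U^*)$. Write $z\mapsto\bar z$ for the map of Koszul complexes induced by $\Sym(W)\to\bar R$. An element $z\in L_m(\widetilde Q)$ has $\bar z=0$ exactly when $z\in L_m(C,U)$.

Let $\partial_1$ be the Koszul differential on $\Sym(U)\ot\La\bullet W$ associated to the map $W\to U$ that takes the coefficient of $e_1$. Then $\lc\circ\,\partial=\partial_1\circ\lc$ on $\bar R\ot\La\bullet W$. Fix $m$. The kernel of $\partial_1$ on $Q\ot\La{m-2}W$ is the direct sum of the spaces
$$N_t(Q)=L_t(Q)\ot\La{m-t}\big(\langle e_2,\dots,e_c\rangle\ot U\big),$$
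where $e_1$ has weight $t-2$ in $N_t(Q)$. The image of each $f_k$ lies in $\langle e_2,\dots,e_c\rangle$, so $f_k$ commutes with $\partial_1$. Hence $f_1$ maps $N_t(Q)$ to $N_{t-1}(Q)$, and $f_k$ preserves $N_t(Q)$ for $k\geq2$.

For a partition $\lambda$ of $m$ with at most $c$ parts, let $H_\lambda(Q)$ be the space of vectors in $N_{\lambda_1}(Q)$ that have weight $(\lambda_1-2,\lambda_2,\dots,\lambda_c)$ and satisfy \eqref{serre}.

\begin{lemma}\label{lift}
If $z\in L_m(\widetilde Q)$ is a highest weight vector of weight $\lambda$ for $GL(C)$, then $\lc(\bar z)\in H_\lambda(Q)$, and $\lc(\bar z)=0$ only if $z\in L_m(C,U)$. If $\lambda_3\neq2$, every element of $H_\lambda(Q)$ arises in this way.
\end{lemma}

\begin{proof}
The first sentence follows from Lemma \ref{prv} with $N=Q\ot\La{m-2}W$, together with $\partial_1\lc(\bar z)=\lc(\partial\bar z)=0$.

Conversely, let $\xi\in H_\lambda(Q)$. Lemma \ref{prv} gives a highest weight vector $\zeta\in S^2C\ot N$ with $\lc(\zeta)=\xi$. Then
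$$\partial\zeta\in S^3C\ot S^3U\ot\La{m-3}W$$
is a highest weight vector with leading coefficient $\partial_1\xi=0$. So $\partial\zeta=0$ by the same lemma.

The class of $\zeta$ in $K_{m-2,2}(\Seg(\BP C^*\times\BP U^*))$ vanishes by Theorem \ref{lascoux}(2), because $\lambda_3\neq2$. Thus $\zeta$ is the boundary of some $\omega\in W\ot\La{m-1}W$. By complete reducibility we may take $\omega$ to be a highest weight vector of weight $\lambda$. Let $z=\partial\omega$, now computed over $\Sym(W)$. It is a cycle with $\bar z=\zeta$, so it lies in $L_m(\widetilde Q)$.
\end{proof}

The following is Theorem \ref{structure} for $n=3$. It is proved in \S\S\ref{ressect}--\ref{threesect}.

\begin{proposition}\label{three}
Let $A,B,C$ have dimensions $a\geq b\geq c\geq2$. If $m>\min(c,9)\,a$, then
\begin{equation}\label{flat}
L_m(A,B,C)=L_m(A,B\ot C)+L_m(B,A\ot C)+L_m(C,A\ot B).
\end{equation}
\end{proposition}

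\begin{proof}[Proof of Theorems \ref{length} and \ref{structure}]
For each $n\geq3$, Theorem \ref{structure} implies Theorem \ref{length}. Indeed, $F^n_m\neq0$ for $2\leq m\leq w/v_n+v_n-2$. Any larger $m$ exceeds $\gamma u$, and for such $m$ all the $F^i_m$ vanish, since $v_i+w/v_i\leq v_n+w/v_n$ by \eqref{spread}.

So let $n\geq4$, assume both theorems for $n-1$ factors, and let $m>\gamma u$. Put
$$C=V_n,\quad c=v_n,\quad v=v_{n-1},\quad U=V_1\ot\cdots\ot V_{n-1}.$$
Then $u\geq v^2$ and $\dim U=uv$. Let $Q\subset S^2U$ be the quadrics of the Segre variety of the first $n-1$ factors. For $j<n$ write $U=V_j\ot U_j$, and let $Q^j=\La2V_j\ot\La2U_j\subset Q$.

It suffices to show that every highest weight vector $z\in L_m=L_m(\widetilde Q)$ for $GL(C)$ lies in $\sum_jF^j_m$. Let $\lambda$ be its weight and let $\xi=\lc(\bar z)$. By Lemma \ref{lift} we may assume $\xi\neq0$.

\smallskip
{\it Step 1: the first three parts of $\lambda$.}
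Since $L_{\lambda_1}(Q)\neq0$, Theorem \ref{length} for $n-1$ factors gives $\lambda_1\leq u+v-2$. On the other hand,
$$\lambda_1\geq\frac mc>\frac{\min(c,9)}{c}\,u\geq\frac{\min(v,9)}{v}\,u\geq\min(v,9)\,v_1\cdots v_{n-3}.$$
So Theorem \ref{structure} for $n-1$ factors gives
\begin{equation}\label{split}
L_{\lambda_1}(Q)=\bigoplus_{j<n}L_{\lambda_1}(Q^j).
\end{equation}

Next,
$$(c-1)\lambda_2\geq m-\lambda_1>(\gamma-1)u-v+2\geq(c-1)\Big(\frac uv+2v-2\Big).$$
If $\gamma=c$, the last inequality holds because
$$u-\frac uv-2v+2\geq(v-1)(v-2)\geq v-2\geq 0 .$$
If $\gamma=9$, its left side is at least $7u$ and its right side is at most $u+2v^2\leq3u$. Thus $\lambda_2>u/v+2v-2$. By \eqref{spread}, the number $s$ of \S\ref{flatsect} for the first $n-1$ factors is at most $u/v+2v$. Lemma \ref{disjoint}(1) therefore shows that
\begin{equation}\label{direct}
\text{the sum }\sum_{j<n}L_{\lambda_2-1}(Q^j)\text{ is direct.}
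\end{equation}

Finally, $\lambda_3\neq2$. Otherwise $c\geq3$ and
$$m\leq2(u+v-2)+2(c-2)\leq2u+4v-8\leq3u\leq\gamma u .$$

\smallskip
{\it Step 2: splitting.}
By \eqref{split} we can write $\xi=\sum_{j<n}\xi^j$, where $\xi^j\in N_{\lambda_1}(Q^j)$ has the same weight as $\xi$. Each $\xi^j$ satisfies \eqref{serre}. For $k\geq2$ this follows from the directness of \eqref{split}. For $k=1$, the vectors
$$f_1^{\lambda_1-\lambda_2+1}\xi^j\in N_{\lambda_2-1}(Q^j)$$
add up to zero, so each vanishes by \eqref{direct}.

Thus $\xi^j\in H_\lambda(Q^j)$. By Lemma \ref{lift} there are highest weight vectors
$$z^j\in L_m(\widetilde{Q^j})=L_m(U_j,V_j,C)$$
of weight $\lambda$ with $\lc(\bar z^j)=\xi^j$. By the same lemma, $z-\sum_jz^j\in F^n_m$.

\smallskip
{\it Step 3: the pieces.}
We have $v^2\leq\dim U_j\leq u$, and hence $v\le v_j\leq u/v$. So Proposition \ref{three} applies to $U_j,V_j,C$ and gives
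$$z^j\in L_m(U_j,V_j\ot C)+F^j_m+F^n_m .$$
The first summand is zero by \eqref{twofactor}, since $\dim U_j+v_jc\leq2u<m$. Hence $z\in\sum_jF^j_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The hypothesis $v_{n-1}\geq3$ implies $\ell\geq\gamma u$, so Theorem \ref{structure} applies. If $v_i>v_n$, then $v_i+w/v_i<v_n+w/v_n$, so $F^i_{\ell,1}=0$. If $v_i=v_n$, then up to determinants
$$F^i_{\ell,1}=S^{w/v_n-2}V_i\ot S^{v_n-2}W_{\hat\imath}.$$
Its dimension is the stated product of binomial coefficients.

(2) The ring $\BC[X]$ is Gorenstein of codimension $e=(a+1)^n-1-na$ and regularity $(n-1)a$, see \cite[\S3]{ORS}. So $K_{p,(n-1)a-1}(X)$ is dual to $K_{e-p,1}(X)$, and Theorem \ref{length} applies.
\end{proof}

\section{Passage to the secant varieties}\label{secsect}

For $y\in W^*$, let $D_y$ be differentiation on $\Sym(W)$ and let $\iota_y$ be contraction on $\La\bullet W$. Fix dual bases $x_k$ of $W$ and $y_k$ of $W^*$, and let $d=\sum_kx_k\wedge D_{y_k}$ be the de Rham differential on $\Sym(W)\ot\La\bullet W$. The operator $\partial d+d\partial$ is multiplication by the total degree, and
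$$D_y\partial-\partial D_y=\iota_y,\qquad \iota_y\partial+\partial\iota_y=0,\qquad \iota_yd+d\iota_y=D_y .$$

\begin{lemma}\label{derive}
Let $z\in Z_p(S^{r+1}W)$, and put $T_yz=(p+r-1)D_yz+d\iota_yz$. Then $T_yz$ is a cycle, and
\begin{equation}\label{recover}
r(p+r)D_yz=(r+1)T_yz-\sum_kx_k\wedge\iota_yT_{y_k}z .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial D_yz=-\iota_yz$. Since $\iota_yz$ is a cycle of total degree $p+r-1$, we also have $\partial d\iota_yz=(p+r-1)\iota_yz$. So $\partial T_yz=0$.

The operator $\sum_kx_k\wedge\iota_{y_k}$ multiplies by the exterior degree. Hence
$$\sum_kx_k\wedge\iota_yd\iota_{y_k}z=(p-1)D_yz-(p-2)d\iota_yz .$$
Together with $\sum_kx_k\wedge\iota_yD_{y_k}z=d\iota_yz$, this gives
$$\sum_kx_k\wedge\iota_yT_{y_k}z=(p-1)D_yz+(r+1)d\iota_yz .$$
Subtracting this from $(r+1)T_yz$ gives \eqref{recover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secant}]
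We use induction on $r$. The case $r=1$ is Theorem \ref{structure}, so let $r\geq2$. The coefficients of $T_yz$ are combinations of first derivatives of coefficients of $z$. By Theorem \ref{prolong} and Lemma \ref{derive}, the formula $z\mapsto\sum_kx_k\ot T_{y_k}z$ defines a $G$-map
$$K_{p,r}(\sigma_r(X))\longrightarrow W\ot K_{p,r-1}(\sigma_{r-1}(X))=\bigoplus_iW\ot F^i_{p,r-1}.$$

Let $M$ be an irreducible submodule of the source. By Lemma \ref{disjoint}(2), its image lies in a single summand, say the $i$-th. So for $z\in M$ all the $T_yz$ have coefficients in $\La rV_i\ot\La rW_{\hat\imath}$. By \eqref{recover}, the same holds for all the $D_yz$. By the remark after Theorem \ref{prolong}, $z$ has coefficients in $\La{r+1}V_i\ot\La{r+1}W_{\hat\imath}$. Hence $M\subset F^i_{p,r}$, which proves the decomposition.

Now let $r<v_n$, and put $\ell=uv_{n-1}+v_n-2r-1$. By \eqref{Fdef} and \eqref{spread}, $F^n_{p,r}\neq0$ for $1\leq p\leq\ell$, and all the $F^i_{p,r}$ vanish for $p>\ell$. It remains to check that $\ell+1\geq\gamma u$. This is clear if $2r\leq v_n$. If $v_{n-1}>\gamma$, it follows from $u+v_n\geq2v_n>2r$.
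\end{proof}

\section{Restricting syzygies to a subspace of a factor}\label{ressect}

In this section $A,B,C$ have positive dimensions $a,b,c$, in any order. Call an irreducible submodule $M\subset L_m(A,B,C)$ {\it exceptional} if it is contained in none of the three summands on the right of \eqref{flat}. To prove \eqref{flat}, it is enough to show that there is no exceptional submodule. The two lemmas below also hold with the factors permuted.

\begin{lemma}\label{restrict}
Let $M$ be exceptional of type $(\lambda,\mu,\nu)$, and let $1\leq k\leq c$. Put $C_k=\langle e_1,\dots,e_k\rangle$, $t=\nu_1+\cdots+\nu_k$ and $\rho=(\nu_{k+1},\dots,\nu_c)$. Then there is an inclusion
$$S_\lambda A\ot S_\mu B\ot S_{(\nu_1,\dots,\nu_k)}C_k\subset L_t(A,B,C_k)\ot S_{\rho'}(A\ot B).$$
Moreover,
\begin{equation}\label{firstrows}
\lambda_1\leq b+c-2,\qquad\mu_1\leq a+c-2,\qquad\nu_1\leq a+b-2 .
\end{equation}
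\end{lemma}

\begin{proof}
Put $U=A\ot B$ and $C''=\langle e_{k+1},\dots,e_c\rangle$. The projection $\Sym(C\ot U)\to\Sym(C_k\ot U)$ takes the quadrics of the first Segre variety to those of the second. Apply it to the coefficients of a cycle, leaving the exterior factor unchanged. The result is a cycle for the Koszul differential in which $C''\ot U$ acts by zero. We obtain a map
$$L_m(A,B,C)\longrightarrow\bigoplus_jL_j(A,B,C_k)\ot\La{m-j}(C''\ot U),$$
equivariant for $GL(A)\times GL(B)\times GL(C_k)\times GL(C'')$.

Let $z\neq0$ be a highest weight vector of $M$. Since $z\notin L_m(C,U)$, Lemma \ref{lift} gives $\lc(\bar z)\neq0$. The vector $\lc(\bar z)$ can be read off from the image of $z$, so this image is nonzero. It is a highest weight vector of the same weight as $z$, and it lies in the summand $j=t$. Cauchy's formula now gives the inclusion.

For $k=1$ the inclusion shows that $L_{\nu_1}(A,B)\neq0$, so $\nu_1\leq a+b-2$ by \eqref{twofactor}. The other two bounds follow by symmetry.
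\end{proof}

\begin{lemma}\label{inherit}
Let $M$ be exceptional of type $(\lambda,\mu,\nu)$, let $c\geq2$, and put $t=m-\nu_c$. If \eqref{flat} holds for $L_t(A,B,C_{c-1})$, then $t\leq a+b+c-3$.
\end{lemma}

\begin{proof}
By Lemma \ref{restrict}, $L_t(A,B,C_{c-1})$ has a constituent whose three partitions are contained in $\lambda$, $\mu$ and $\nu$ respectively. By the hypothesis and \eqref{twofactor}, one of the three is a hook with $t$ boxes. If it is the first, it has at most $a$ rows, so
$$t-a+1\leq\lambda_1\leq b+c-2$$
by \eqref{firstrows}. The other two cases are the same.
\end{proof}

\section{Case of $\BP^{a-1}\times\BP^{b-1}\times\BP^1$}\label{p1sect}

\begin{proposition}\label{p1}
If $c=2$ and $m>a+b$, then \eqref{flat} holds.
\end{proposition}

\begin{proof}
We use induction on $a+b$. If $a=1$ or $b=1$, there are only two factors and the claim is trivial. Let $a\geq b\geq2$, put $e=m-a-b\geq1$, and suppose that $M$ is exceptional of type $(\lambda,\mu,\nu)$.

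If $m-\lambda_a>a+b-1$, the induction hypothesis lets us apply Lemma \ref{inherit} to the factor $A$, and the lemma gives $m-\lambda_a\leq a+b-1$. So the latter inequality holds in any case. The same argument applies to $B$, and therefore
\begin{equation}\label{lastrows}
\lambda_a\geq e+1\geq2,\qquad\mu_b\geq e+1\geq2 .
\end{equation}

By Lemma \ref{restrict} with $k=1$,
\begin{equation}\label{layer}
S_\lambda A\ot S_\mu B\subset L_{\nu_1}(A,B)\ot S_\pi A\ot S_{\pi'}B
\end{equation}
for some partition $\pi$ of $\nu_2$. All partitions in $L_{\nu_1}(A,B)$ are hooks. By \eqref{lastrows}, removing a hook from $\lambda$ leaves at least $a-1$ boxes in the second column. So $\pi$ has at least $a-1$ rows, and in the same way it has at least $b-1$ columns. Hence
\begin{equation}\label{nu2}
m/2\geq\nu_2\geq a+b-3 .
\end{equation}

If $a=b=2$, then \eqref{firstrows} gives $m\leq4$, contrary to the assumption. So $a\geq3$. From $a(e+1)\leq m$ we get $(a-1)e\leq b\leq a$, so $e=1$ and $b\geq a-1$. Now \eqref{nu2} gives $a+b\leq7$. Three cases remain.

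\smallskip
{\it The case $(a,b)=(3,2)$, $m=6$.}
By \eqref{lastrows} and \eqref{firstrows}, $\lambda=(2,2,2)$ and $\mu=\nu=(3,3)$. Since $L_3(A,B)=\La3A\ot S_{21}B$, we must have $\pi=(1,1,1)$ in \eqref{layer}. But $S_{33}B$ does not occur in $S_{21}B\ot S^3B$, by Pieri's rule.

\smallskip
{\it The case $(a,b)=(4,3)$, $m=8$.}
Here $\lambda=(2,2,2,2)$, $\nu=(4,4)$ and $\pi=(2,1,1)$. As $S_\lambda A=(\det A)^2$, the summand of $L_4(A,B)$ used in \eqref{layer} must be $S_{211}A\ot S_{211}B$. We have
$$S_{211}B\ot S_{31}B=S_{521}B\oplus S_{431}B\oplus S_{422}B,$$
so $\mu=(4,2,2)$ by \eqref{lastrows}. Lemma \ref{restrict}, applied to the factor $B$ with $k=1$, gives
$$S_{2222}A\ot S_{44}C\subset(\La4A\ot S_{31}C)\ot S_{22}(A\ot C).$$
The $\La4A$-isotypic part of $S_{22}(A\ot C)$ is $\La4A\ot S_{22}C$. Since $S_{31}C\ot S_{22}C=S_{53}C$, this is a contradiction.

\smallskip
{\it The case $(a,b)=(3,3)$, $m=7$.}
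Here $\lambda=\mu=(3,2,2)$ and $\nu=(4,3)$. Put $U=A\ot B$. By Lemma \ref{lift}, a highest weight vector of $M$ gives a nonzero highest weight vector
$$\xi\in L_4(A,B)\ot\La3U=S_{211}A\ot S_{211}B\ot\La3U$$
of type $(\lambda,\mu)$ with $f_1^2\xi=0$. Recall that $L_4(A,B)\subset S^2U\ot\La2U$. On this space $f_1^2$ is twice the map to $S^2U\ot\La5U$ given by exterior multiplication. By the formulas of Cauchy and Pieri, the type $(\lambda,\mu)$ occurs just once, coming from $\pi=(2,1)$. So it suffices to exhibit one highest weight vector of this type with nonzero image.

Let $x=(x_{ij})$ and $\theta=(\theta_{ij})$ be the $3\times3$ matrices formed by the standard basis of $U$, viewed in $\Sym(U)$ and in $\La\bullet U$ respectively. Let $x^\#$ be the adjugate of $x$, whose entries are a basis of the $2\times2$ minors. Put $g=\theta x^\#\theta$. Then
$$\partial g=xx^\#\theta-\theta x^\#x=0,$$
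so the entries of $g$ lie in $L_4(A,B)$; compare \cite{GN}. They transform like the $x_{ij}$, twisted by $\det A\ot\det B$. With $\epsilon$ the alternating symbol,
$$\sum\epsilon_{i_1i_2i_3}\,\epsilon_{j_1j_2j_3}\;g_{i_1j_1}\ot\theta_{i_21}\theta_{1j_2}\theta_{i_3j_3}$$
is therefore a highest weight vector of type $(\lambda,\mu)$. The coefficient of $x^\#_{11}$ in its image is
$$\sum\epsilon_{i_1i_2i_3}\,\epsilon_{j_1j_2j_3}\;\theta_{i_11}\theta_{1j_1}\theta_{i_21}\theta_{1j_2}\theta_{i_3j_3}=-4\sum_{i,j}P_iR_j\theta_{ij},$$
where
\begin{align*}
(P_1,P_2,P_3)&=(\theta_{21}\theta_{31},\ \theta_{31}\theta_{11},\ \theta_{11}\theta_{21}),\\
(R_1,R_2,R_3)&=(\theta_{12}\theta_{13},\ \theta_{13}\theta_{11},\ \theta_{11}\theta_{12}).
\end{align*}
The four terms with $i,j\geq2$ contain $\theta_{11}$ twice and vanish. Each of the other five equals $\theta_{11}P_1R_1$. So the coefficient is $-20\,\theta_{11}P_1R_1\neq0$, which excludes the last case.
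\end{proof}

\begin{example}
For $\BP^2\times\BP^2\times\BP^1$, Proposition \ref{p1} and Lemma \ref{disjoint} give
$$\dim K_{6,1}=90+90+216=396,\qquad \dim K_{7,1}=63,\qquad \dim K_{8,1}=8 .$$
These agree with the Betti table printed in \cite[\S1]{ORS}. That table has $\dim K_{5,1}=1702$, while the flattenings contribute only $385+385+420$. So here the range of Theorem \ref{structure} cannot be enlarged.
\end{example}

\section{Case of $\BP^{a-1}\times\BP^{b-1}\times\BP^{c-1}$}\label{threesect}

Let $a\geq b\geq c\geq2$. Since $3(a+b+c-3)<9a$, Proposition \ref{three} follows from the next two statements.

\begin{proposition}
If $m>ac$, then \eqref{flat} holds.
\end{proposition}

\begin{proof}
We use induction on $c$. The case $c=2$ follows from Proposition \ref{p1}. Let $c\geq3$, and suppose that $M$ is exceptional of type $(\lambda,\mu,\nu)$. Then
$$t=m-\nu_c\geq\frac{c-1}{c}\,m>a(c-1).$$
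By induction, \eqref{flat} holds for $L_t(A,B,C_{c-1})$. Lemma \ref{inherit} now gives
$$t\leq a+b+c-3\leq2a+(c-3)\leq a(c-1),$$
a contradiction.
\end{proof}

For two factors, the Koszul Laplacian can be diagonalized in terms of contents, as in the work of Friedman and Hanlon on chessboard complexes \cite{FH}. With three factors the operators involved no longer commute, but \eqref{firstrows} lets us bound them one at a time.

\begin{proposition}
If $m>3(a+b+c-3)$, then \eqref{flat} holds.
\end{proposition}

\begin{proof}
Let $M$ be exceptional of type $(\lambda,\mu,\nu)$, and put $W=A\ot B\ot C$ and $h=m-1$. The Koszul differential maps the summand $S_{(2,1^{h-1})}W$ of $W\ot\La hW$ isomorphically onto $L_m(S^2W)$. Let $\omega$ be the element of this summand corresponding to a nonzero vector of $M$. Regard it as a tensor in $W^{\ot m}$, with positions numbered $0,1,\dots,h$. It is alternating in the positions $1,\dots,h$.

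For $E$ a product of some of $A,B,C$, let $\tau^E_j$ exchange the copies of $E$ in positions $0$ and $j$, and put $J_E=\sum_{j=1}^h\tau^E_j$. The coefficients of $\partial\omega$ map to zero in $S^2A\ot S^2B\ot S^2C$. This says that
$$(1+\tau^A_j)(1+\tau^B_j)(1+\tau^C_j)\,\omega=0$$
for $j=1$, and hence for all $j$. By Theorem \ref{jm}, $J_W\omega=\omega$. Expanding and summing over $j$ gives
\begin{equation}\label{identity}
m\,\omega+(J_A+J_{B\ot C})\omega+(J_B+J_{A\ot C})\omega+(J_C+J_{A\ot B})\omega=0 .
\end{equation}

Choose Hermitian inner products on $A,B,C$, and scale $\omega$ to have norm one. Each $J_E$ is self-adjoint. The shapes occurring in $A^{\ot m}$ have at most $a$ rows, so Theorem \ref{jm} gives
$$\langle J_A\omega,\omega\rangle\geq-(a-1).$$

Since $\omega$ is $\lambda$-isotypic for $GL(A)$, Cauchy's formula shows that
$$\omega\in W\ot\bigoplus_{\rho\subset\lambda,\ |\rho|=h}S_\rho A\ot S_{\rho'}(B\ot C).$$
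Let $\FS_h$ permute the copies of $B\ot C$ in positions $1,\dots,h$. Under this action $\omega$ involves only the shapes $\rho'$, which have at most $\lambda_1$ rows. A box added to such a shape has content at least $-\lambda_1$. By Theorem \ref{jm} and \eqref{firstrows},
$$\langle J_{B\ot C}\,\omega,\omega\rangle\geq-\lambda_1\geq-(b+c-2).$$

Thus $\langle(J_A+J_{B\ot C})\omega,\omega\rangle\geq-(a+b+c-3)$, and the same bound holds for the other two pairs. Taking the inner product of \eqref{identity} with $\omega$ gives $m\leq3(a+b+c-3)$, contrary to the hypothesis.
\end{proof}

\end{document}
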